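# A one-lemma proof of the Bardwell–Searles projective cover theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardwell and Searles determined the projective covers of a large family of modules over the 0-Hecke algebra of a finite Coxeter group. We prove their theorem directly from the multiplication rule of the algebra. One lemma, proved by summing a finite geometric series, shows both that the covering module is projective and that the cover is minimal. The proof uses neither Norton's description of the projective modules nor any theory of radicals.

## 1. The theorem, earlier proofs, and what is new

Let $(W,S)$ be a finite Coxeter system with length function $\ell$. Write $D_L(w)$ and $D_R(w)$ for the left and right descent sets of $w$. Write $\le$ for the left weak order, so that $x\le y$ means $\ell(y)=\ell(yx^{-1})+\ell(x)$. For $X\subseteq S$, let $W_X$ be the subgroup generated by $X$, and let $u_X$ be its longest element.

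The *0-Hecke algebra* $H$ over a field $\mathbb K$ has generators $\pi_s$ $(s\in S)$, subject to $\pi_s^2=\pi_s$ and the braid relations of $W$. For $I\subseteq J\subseteq S$, put
$$\mathcal D_I^J=\{w\in W: I\subseteq D_R(w)\subseteq J\}.$$
Let $P_I^J$ be the $H$-module with basis $\mathcal D_I^J$ and action
$$
\pi_s\cdot w=\begin{cases} w & \text{if } s\in D_L(w),\\ sw & \text{if } s\notin D_L(w) \text{ and } sw\in\mathcal D_I^J,\\ 0&\text{otherwise.}\end{cases}\tag{1}
$$
If $Y$ is an upper order ideal of $\mathcal D_I^J$, its span $\mathbb KY$ is a submodule.

A surjective homomorphism $P\to M$ is a *projective cover* if $P$ is projective and no proper submodule of $P$ maps onto $M$.

**Theorem 1** (Bardwell–Searles [1, Theorem 4.2]). *Let $I\subseteq J\subseteq S$, and let $Y$ be an upper order ideal of $\mathcal D_I^J$ with $u_J\notin Y$. Then the quotient map $P_I^J\to P_I^J/\mathbb KY$ is a projective cover.*

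### Earlier proofs

In type A, Choi, Kim, Nam and Oh [4] found the projective covers of several families of tableau modules. Kim, Lee and Oh [9, Lemma 5.2] independently obtained the type A case of Theorem 1 in which $\mathcal D_I^J\setminus Y$ is an interval.

The only earlier proof of the full theorem that I know is the one in [1]. It has three stages.

1. It quotes Norton's theorem [10, Theorem 4.12], which constructs the indecomposable projective $H$-modules and gives their bases.
2. Following Huang [7, Theorem 3.2], it deduces that $P_I^J\cong\bigoplus_{I\subseteq X\subseteq J}P_X^X$. This gives projectivity.
3. It identifies the radical of each summand, using the fact that an indecomposable projective has a unique maximal submodule. It then follows $Y$ through the isomorphism to show that $\mathbb KY$ lies in the radical. This gives minimality.

### What is new

We replace all three stages by one elementary statement:

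> The generator $u_I$ of $P_I^J$ remains a generator when any linear combination of basis elements outside $W_J$ is added to it.

Minimality is immediate from this statement. Projectivity, which [1] derives from Norton's theorem, follows from the same statement in a few lines. No simple modules, indecomposable modules or radicals appear. Section 3 is the whole proof, and its only inputs are the textbook facts in Section 2.

Sections 4 and 5 are complements. They deduce the dual theorem of [1] on injective hulls, and show that the same argument gives the projective cover when the hypothesis $u_J\notin Y$ is dropped.

### Credit for the ingredients

The elements of $H$ that we use are classical. The differences $\pi_w-\pi_{\hat w}$ below are the elements $x-x^\omega$ with which Denton, Hivert, Schilling and Thiéry describe the radical [5, Proposition 3.3], using a triangularity that goes back to Norton. The element $f$ and the map $\sigma$ appear, up to signs and conventions, in [1, 7, 10]. The observation that $Y$ avoids $W_J$ is from [1, Lemma 4.1]. Every property of these that we need is proved here.

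## 2. Standard facts

Let $\operatorname{supp}(w)$ be the set of letters in a reduced word for $w$, and let $\pi_w$ be the corresponding product of generators of $H$. Neither depends on the choice of reduced word. We use the following facts; see [2, Chapters 1–3] and, for the basis of $H$, [7, §3.1].

**(a)** Both descent sets of $w$ lie in $\operatorname{supp}(w)$, and $w\in W_X$ if and only if $\operatorname{supp}(w)\subseteq X$. If $x\le y$, then $D_R(x)\subseteq D_R(y)$.

**(b)** We have $D_R(u_X)=\operatorname{supp}(u_X)=X$, and $w\le u_X$ for all $w\in W_X$.

**(c)** The $\pi_w$ form a basis of $H$. The product $\pi_s\pi_w$ equals $\pi_w$ if $s\in D_L(w)$, and equals $\pi_{sw}$ otherwise. The symmetric rule holds on the right. By induction, any product $\pi_{s_1}\cdots\pi_{s_k}$ therefore equals some $\pi_z$ with $\operatorname{supp}(z)=\{s_1,\dots,s_k\}$.

Fix $I\subseteq J$, and abbreviate $\mathcal D=\mathcal D_I^J$, $P=P_I^J$ and $u=u_I$. By (a) and (c), the spaces
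$$A=\operatorname{span}\{\pi_w: I\subseteq D_R(w)\},\qquad L=\operatorname{span}\{\pi_w: I\subseteq D_R(w)\not\subseteq J\}$$
are left ideals. Formula (1) is the action on $A/L$, with $w$ standing for $\pi_w+L$. So $P=A/L$, and in particular (1) does define a module.

If $I\subseteq D_R(w)$, then $\pi_w\pi_u=\pi_w$ by (c). For such $w$ we thus have
$$\pi_w\cdot u=\begin{cases} w&\text{if } D_R(w)\subseteq J,\\ 0&\text{otherwise.}\end{cases}\tag{2}$$
In particular, $u$ generates $P$.

## 3. The proof

Let $N\subseteq P$ be the span of $\mathcal D\setminus W_J$.

**Lemma.** *For every $n\in N$, the vector $u+n$ generates $P$.*

*Proof.* For $w\in\mathcal D\setminus W_J$, put $\hat w=u_{\operatorname{supp}(w)}$. The set $D_R(\hat w)=\operatorname{supp}(w)$ contains $I$ and is not contained in $J$, so $\pi_{\hat w}\cdot u=0$ by (2). Write $n=\sum c_w w$, summed over $w\in\mathcal D\setminus W_J$, and set
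$$r=\sum c_w(\pi_w-\pi_{\hat w})\in H.$$
By (2), $r\cdot u=n$.

Let $x\in\mathcal D$. If $\operatorname{supp}(w)\subseteq D_L(x)$, then by (1) both $\pi_w$ and $\pi_{\hat w}$ fix $x$. Otherwise each of them sends $x$ to $0$ or to a longer basis element. Hence $r\cdot x$ is a combination of basis elements longer than $x$, and so $r^k\cdot P=0$ for some $k\geq 1$. Since $u+n=(1+r)\cdot u$, we get
$$u=\bigl(1-r+r^2-\cdots+(-r)^{k-1}\bigr)\cdot(u+n).$$
As $u$ generates $P$, so does $u+n$. ∎

**Proof of Theorem 1.**

*Minimality.* If some $y\in Y$ were in $W_J$, then $y\le u_J\in\mathcal D$ would force $u_J\in Y$. So $\mathbb KY\subseteq N$. A submodule of $P$ that maps onto $P/\mathbb KY$ contains $u+n$ for some $n\in\mathbb KY$. By the Lemma, it is all of $P$.

*Projectivity.* Put
$$f=\sum_{x\in W_{S\setminus J}}(-1)^{\ell(x)}\pi_x .$$
For $s\in S\setminus J$ we have $\pi_sf=0$, because the terms of $x$ and $sx$ cancel. Hence $\pi_wf=\pi_w\pi_sf=0$ whenever $w$ has a right descent $s\notin J$, and so $Lf=0$. We therefore have $H$-linear maps
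$$\sigma:P\to H,\quad w\mapsto\pi_wf,\qquad\qquad \rho:H\to P,\quad h\mapsto h\cdot u.$$
Their composite satisfies
$$\rho\sigma(u)=\sum_{x\in W_{S\setminus J}}(-1)^{\ell(x)}\,\pi_u\pi_x\cdot u .$$
The term with $x=1$ is $u$. Every other term lies in $N$, since by (c) we have $\pi_u\pi_x\pi_u=\pi_z$ with $z\notin W_J$. By the Lemma, $\rho\sigma$ is surjective. It is then bijective, because $P$ is finite-dimensional. Thus $\sigma(\rho\sigma)^{-1}$ is a right inverse of $\rho$, so $P$ is isomorphic to a direct summand of $H$ and is projective. ∎

## 4. Injective hulls

Put $w_0=u_S$ and $v_X=w_0u_{S\setminus X}$.

**Theorem 2** ([1, Theorem 4.6]). *If $Y$ is an upper order ideal of $\mathcal D_I^J$ with $v_I\in Y$, then the inclusion $\mathbb KY\to P_I^J$ is an injective hull.*

As in [1], this follows from Theorem 1 by a duality studied in [6, 8]. We include the verification for completeness.

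*Proof.* Recall that $w_0^2=1$, that $\ell(w_0x)=\ell(w_0)-\ell(x)$, and that $s\mapsto s'=w_0sw_0$ permutes $S$. In particular, $x\mapsto w_0x$ reverses $\le$ and complements right descent sets.

The assignment $\pi_s\mapsto 1-\pi_{s'}$ extends to an involutive anti-automorphism of $H$ [6]. It makes the dual space $M^*$ of a finite-dimensional left module into a left module. The functor $M\mapsto M^*$ is a duality, so it turns projective covers into injective hulls.

Let $P'=P_{S\setminus J}^{S\setminus I}$, whose basis is $w_0\mathcal D$. Define a perfect pairing of $P$ with $P'$ by
$$\langle x,w_0z\rangle=(-1)^{\ell(x)}\delta_{x,z}\qquad(x,z\in\mathcal D).$$
We claim that
$$\langle\pi_s\cdot x,\;w_0z\rangle=\langle x,\;(1-\pi_{s'})\cdot w_0z\rangle .$$
Note that $s'w_0z=w_0sz$. There are two cases.

- Suppose $s\notin D_L(z)$. Then $\pi_s\cdot x\neq z$, and $\pi_{s'}$ fixes $w_0z$. Both sides vanish.
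- Suppose $s\in D_L(z)$. Then $(1-\pi_{s'})\cdot w_0z=w_0z-w_0sz$, with the last term omitted if $sz\notin\mathcal D$. Both sides equal $(-1)^{\ell(z)}$ if $x\in\{z,sz\}$, and vanish otherwise.

The pairing therefore identifies $P$ with $(P')^*$ as an $H$-module.

The set $Z=w_0(\mathcal D\setminus Y)$ is an upper order ideal of $w_0\mathcal D$ that does not contain $w_0v_I=u_{S\setminus I}$. By Theorem 1, $P'\to P'/\mathbb KZ$ is a projective cover. Its dual is the inclusion into $P$ of the annihilator of $\mathbb KZ$, and this annihilator is $\mathbb KY$. ∎

**Interval modules.** The weak Bruhat interval module $\mathrm B(a,b)$ of [1, 8] is defined by (1) with the interval $[a,b]$ in place of $\mathcal D_I^J$. Björner and Wachs showed that $\mathcal D_I^J=[u_I,v_J]$ [3, Theorem 6.2], so our $P_I^J$ is exactly the module $\mathrm B(u_I,v_J)$ used in [1]. Corollaries 4.3 and 4.7 of [1] are the following special cases.

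- If $D_R(w)=J$, take $Y=\mathcal D\setminus[u_I,w]$ in Theorem 1. Then $P_I^J$ is the projective cover of $\mathrm B(u_I,w)$.
- If $D_R(w)=I$, take $Y=[w,v_J]$ in Theorem 2. Then $P_I^J$ is the injective hull of $\mathrm B(w,v_J)$.

## 5. Arbitrary upper order ideals

**Proposition 3.** *Let $Y$ be any upper order ideal of $\mathcal D_I^J$, and put*
$$\Delta=\{X: I\subseteq X\subseteq J,\ u_X\notin Y\}.$$
*Then the projective cover of $P_I^J/\mathbb KY$ is $\bigoplus_{X\in\Delta}P_X^X$. In particular, the hypothesis $u_J\notin Y$ in Theorem 1 is necessary.*

*Proof.* Let $Y_0=\{w\in\mathcal D: D_R(w)\notin\Delta\}$. By (a) and (b), this is an upper order ideal. If $X=D_R(w)$, then $\pi_w\pi_{u_X}=\pi_w$, so $u_X\le w$ by (c). Hence $Y_0\subseteq Y$, and $Q=P/\mathbb KY_0$ maps onto $P/\mathbb KY$.

The module $Q$ has basis $\bigcup_{X\in\Delta}\mathcal D_X^X$. Adjoining these classes one at a time, in order of decreasing $|X|$, gives by (a) a filtration of $Q$ by submodules with factors $P_X^X$. These factors are projective by Theorem 1, applied with the empty ideal. So $Q\cong\bigoplus_{X\in\Delta}P_X^X$, and $Q$ is projective.

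For $w\in Y$, put $\hat w=u_{\operatorname{supp}(w)}$ as before. If $\operatorname{supp}(w)\not\subseteq J$, then $\pi_{\hat w}\cdot u=0$ by (2). Otherwise $w\le\hat w\in\mathcal D$, so $\hat w\in Y$. This means $\operatorname{supp}(w)\notin\Delta$, so $\hat w\in Y_0$. In both cases $\pi_{\hat w}\cdot u=0$ in $Q$.

The proof of the Lemma now applies unchanged in $Q$. It shows that the image of $u+n$ generates $Q$ for every $n\in\mathbb KY$. Hence no proper submodule of $Q$ maps onto $P/\mathbb KY$.

Finally, if $u_J\in Y$, then $u_J\in Y_0$. So $\dim Q<\dim P$, and $P$ is not the projective cover. ∎
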